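\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\gate}[1]{\textnormal{\textsc{#1}}}
\newcommand{\NOT}{\gate{not}}
\newcommand{\OR}{\gate{or}}
\newcommand{\SPL}{\gate{split}}
\newcommand{\SW}[1]{\gate{swap}\ensuremath{_{#1}}}
\newcommand{\PC}{\gate{Pure-Circuit}}
\newcommand{\SHbM}{\textnormal{SH$b$M}}
\newcommand{\PPAD}{\textsf{PPAD}}

\title{Sharp Hardness Thresholds for Integral Stable Matchings:\\ Planar Perfect Graphs, Capacity Two, and Subpath Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cs\'aji recently proved that it is \PPAD-hard to find stable matchings in unimodular hypergraphs, kernels in perfect graphs, and stable assignments in University Dual Admission with capacities at most nine. We strengthen all three results and show that they hold for \emph{planar} instances. University Dual Admission is \PPAD-complete with capacity two, which is optimal. Stable matching is \PPAD-complete on planar linear hypergraphs, with hyperedge sizes and degrees at most three, whose incidence matrix is the transpose of a network matrix. Finding a kernel in a clique-acyclic superorientation of a perfect graph is \PPAD-hard on planar $K_{1,4}$-free graphs of maximum degree four, whereas it is polynomial for maximum degree three and for claw-free graphs. For orientations, degree five suffices for hardness. We also place the kernel problem in \PPAD{} for all perfect graphs, with no assumption on their cliques, and prove that stable $b$-matching is \PPAD-complete on subpath hypergraphs. This answers the four questions that conclude Cs\'aji's paper. The main new tool is a crossover for a variant of \PC{} that carries a Boolean value across an undefined one.
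\end{abstract}

\section{Introduction}

Stable hypergraph matching (SHM) extends the marriage model of Gale and Shapley~\cite{GS62} from pairs to coalitions, and stable hypergraph $b$-matching (\SHbM) adds capacities. When the incidence matrix is totally unimodular, Scarf's lemma~\cite{Scarf67} yields an integral stable solution~\cite{AF03,BCS25}. Polynomial algorithms are known for \SHbM{} on laminar hypergraphs, by Bir\'o, Cs\'aji and Schlotter~\cite{BCS25}, and for SHM on network hypergraphs, by Chandrasekaran and Kalathur~\cite{CK26}.

Cs\'aji~\cite{Csa26} showed that the general problem is intractable unless $\PPAD\subseteq\textsf{FP}$. He proved that SHM is \PPAD-complete on linear unimodular hypergraphs with hyperedge sizes and degrees at most three. He also proved that University Dual Admission (UDA), a special case of \SHbM{} on network hypergraphs, is \PPAD-complete with capacities at most nine. To our knowledge these are the strongest hardness results to date.

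\paragraph{Kernels in perfect graphs.}
By a theorem of Boros and Gurvich~\cite{BG96}, every clique-acyclic superorientation of a perfect graph has a kernel. Finding one is \PPAD-hard, even for orientations~\cite{Csa26}. Membership in \PPAD{} was known when the maximal cliques can be listed~\cite{Csa26}, and the general case was raised by Pass-Lanneau, Igarashi and Meunier~\cite{PIM20}. They gave a polynomial algorithm for orientations of claw-free perfect graphs and asked about superorientations.

\medskip
The paper~\cite{Csa26} ends with four questions. What is the least capacity for which UDA is hard? What is the complexity of \SHbM{} on subpath hypergraphs, also left open in~\cite{BCS25}? Is SHM polynomial on \emph{co-network} hypergraphs, whose incidence matrix is a transposed network matrix? What is the complexity of kernels in superorientations of claw-free perfect graphs?

\subsection{Our contribution}

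We answer these questions and show that the hardness persists in the plane.

\paragraph{Capacities: network and subpath hypergraphs.}
UDA is \PPAD-complete on planar instances with university capacity two, under all the other restrictions of~\cite[Theorem~9]{Csa26} (Theorem~\ref{thm:uda}). Unit capacities are polynomial~\cite{BCS25,CK26}, so two is the exact threshold, both for UDA and for network hypergraphs. With polynomially bounded capacities, \SHbM{} is \PPAD-complete even when the hyperedges are intervals of a path (Theorem~\ref{thm:path}).

\paragraph{Unit capacities: co-network hypergraphs and kernels.}
SHM is \PPAD-complete on planar linear co-network hypergraphs with hyperedge sizes and degrees at most three (Theorem~\ref{thm:conet}). Thus one of the two basic families of totally unimodular matrices is already hard.

The kernel problem lies in \PPAD{} for all perfect graphs (Theorem~\ref{thm:member}). It is \PPAD-complete on planar perfect graphs without an induced $K_{1,4}$, with maximum degree four for superorientations and five for orientations (Corollary~\ref{cor:kernel}). For superorientations both parameters are best possible: the problem is polynomial for maximum degree three (Theorem~\ref{thm:cubic}) and without an induced $K_{1,3}$ (Theorem~\ref{thm:claw}).

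\paragraph{Techniques.}
We take from~\cite{Csa26} the use of \PC~\cite{DFHM24}, the signalling by displaced students, the dual-rail encoding, and the gadget $\gate{break}_0$, whose conflict digraph is our element \SW1. The new ingredients of the reductions are the crossover, a university of capacity two that negates and purifies, the use of $\gate{break}_0$ to cross rails, its representation on a tree, and the simulation of local capacities by prefix sums.

\subsection{Proof overview}

In \PC, a wire may carry an undefined value $\bot$. The classical Boolean crossover then fails, because $\bot$ on one wire destroys the value on the other. We use a purification gate with \emph{ordered} outputs: the low output is $0$ or the high output is $1$. The gadgets of~\cite{Csa26} have this property as well, although only purity is needed there. The order lets a circuit raise a flag whenever a chosen copy of a wire is $\bot$. Our crossover sends two copies of each input and uses such flags to select a copy that has survived.

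It remains to realize three gates in the plane. For UDA we use chains of identical universities. For unit capacities we use two elements that exchange adjacent rails, one unless both are $0$ and the other unless both are $1$.

\paragraph{Organization.}
After the definitions in Section~\ref{sec:prelim}, we build the crossover in Section~\ref{sec:planar}. Sections~\ref{sec:uda} and~\ref{sec:conet} give the reductions with and without capacities. Section~\ref{sec:kernel} treats kernels, and Section~\ref{sec:concl} lists the cases that remain open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stable hypergraph matching}

Let $\mathcal H=(V,E)$ be a hypergraph, and let $E(v)$ be the set of hyperedges containing $v$. Every vertex has a positive integer capacity $b(v)$ and a strict order $\succ_v$ on $E(v)$. A set $M\subseteq E$ is a \emph{$b$-matching} if $|M\cap E(v)|\le b(v)$ for all $v$, and $v$ is \emph{saturated} in case of equality. A hyperedge $e\notin M$ is \emph{dominated} at $v\in e$ if $v$ is saturated and prefers all of $M\cap E(v)$ to $e$. We call $M$ \emph{stable} if every hyperedge outside $M$ is dominated somewhere. \SHbM{} is the problem of finding a stable $b$-matching, and SHM is the case $b\equiv1$.

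A hypergraph is \emph{linear} if no two hyperedges have two common vertices, and \emph{planar} if its bipartite incidence graph is planar. In a \emph{network} hypergraph, the vertices are the arcs of an oriented tree and each hyperedge is a directed path. In a \emph{co-network} hypergraph, the hyperedges are the arcs of an oriented tree and each set $E(v)$ is a directed path. In a \emph{subpath} hypergraph, the vertices are linearly ordered and each hyperedge is an interval. All three classes have totally unimodular incidence matrices~\cite{Sch86}. For such matrices a stable $b$-matching exists, and finding one is in \PPAD~\cite[Proposition~4]{Csa26}. For these classes we therefore only need to prove hardness.

\subsection{University Dual Admission}

In UDA, each program $p$ belongs to a university $u(p)$, and students apply to programs. Students rank their applications. Each program has a quota and ranks its applicants, and each university has a capacity and a \emph{master order} on its applicants. Represent an application of $s$ to $p$ by the hyperedge $\{s,u(p),p\}$, and give students capacity one. The result is a network hypergraph whose stable $b$-matchings are the stable assignments~\cite{BCS25}. We call the instance planar if this hypergraph is planar.

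In our instances quotas are one, university capacities are two, and no student applies twice to the same university. Stability then reads as follows.
\begin{quote}
(S) If $s$ prefers $p$ to her assignment, then $p$ holds a student whom it prefers to $s$, or $u(p)$ holds two students whom it prefers to $s$.
\end{quote}

\subsection{Kernels and perfect graphs}

In a digraph, a set \emph{absorbs} a vertex $v$ if it meets the out-neighbourhood $N^+(v)$. A \emph{kernel} is an independent set that absorbs all other vertices. A \emph{superorientation} of a graph replaces each edge by one arc (a \emph{one-way} edge) or by two opposite arcs. It is an \emph{orientation} if all edges are one-way. It is \emph{clique-acyclic} if no clique contains a directed cycle of one-way edges. Equivalently, each clique has a linear order $\succ$ in which $f\succ e$ implies that $e\to f$ is an arc. We call such an order \emph{compatible}. Perfectness and clique-acyclicity are promises on the input.

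A graph is perfect if and only if the polytope $\{x\ge0: x(Q)\le1\text{ for all cliques }Q\}$ is the convex hull of its independent sets~\cite{Chv75}. In a perfect graph, cliques and independent sets of maximum weight can be found in polynomial time~\cite{GLS84}.

\subsection{Pure-Circuit and ordered circuits}

Values lie in $\{0,1,\bot\}$, and $0$ and $1$ are \emph{pure}. In \PC, every node is the output of exactly one gate, cycles are permitted, and we seek values satisfying all gates. A \gate{nor} gate must output $1$ if both inputs are $0$, and $0$ if some input is $1$. A \gate{purify} gate has one input and two outputs. At least one output must be pure, and a pure input must be copied to both. The problem is \PPAD-complete~\cite{DFHM24}.

An \emph{ordered circuit} has the following gates instead.
\begin{itemize}[nosep]
\item \NOT{} negates a pure input.
\item \OR{} outputs $0$ if both inputs are $0$, and $1$ if some input is $1$.
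\item \SPL{} has a \emph{low} and a \emph{high} output and copies a pure input to both. For every input, the low output is $0$ or the high output is $1$.
\end{itemize}
There are no other constraints. Each wire is produced by one gate and read by at most one other gate. The circuit is \emph{planar} if the multigraph of gates and wires is planar. We write a wire for its value.

\section{Planar ordered circuits}\label{sec:planar}

A \emph{block} transforms a left-to-right list of wires by repeatedly applying a gate to consecutive wires. The low output of a \SPL{} may be placed on either side. Blocks can be drawn without crossings, and the mirror image of a block is a block. We duplicate wires by \SPL{} gates and define $a\wedge b=\neg(\neg a\vee\neg b)$. Duplicates keep the name of the original, but we use that they have the same value only when the original is pure.

\begin{lemma}\label{lem:blocks}
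There are blocks with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item \emph{Weak crossover.} It maps $(a,b)$ to $(b,a)$ if both inputs are pure.
\item \emph{Detector} $a\mapsto(d,a^\circ)$. If $a$ is pure, then $d=0$ and $a^\circ=a$. If $a^\circ=\bot$, then $d=1$.
\item \emph{Selector} with inputs $(d,p,q)$. It outputs $p$ if $d=0$ and $p$ is pure, $q$ if $d=1$ and $q$ is pure, and $p$ if $p=q$ is pure.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the classical construction~\cite{Gol77,McC81}. With $s=\neg(a\wedge b)$, the list $(a,s,s,b)$ gives $a\oplus b=(a\wedge s)\vee(s\wedge b)$. Now form $(a,a\oplus b,a\oplus b,b)$ and apply $\oplus$ to each half.

(b) Split $a$ into $(p,s)$ with $p$ low, and split $s$ into $(q,a^\circ)$ with $q$ high. Put $d=\neg p\wedge q$. A pure $a$ gives $p=q=a^\circ=a$ and $d=0$. If $a^\circ=\bot$, then $q=1$ and $s=\bot$. Hence $p=0$ and $d=1$.

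(c) Form $(d,d\vee p,p\vee q,q)$, and then $(d,w,w,q)$ with $w=(d\vee p)\wedge(p\vee q)$. Output $(\neg d\wedge w)\vee(w\wedge q)$. In the first and third case $w=p$, and the output is $p$. In the second case $\neg d\wedge w=0$, and $q=1$ implies $w=1$, so the output is $q$.
\end{proof}

For a block $(a,b)\mapsto(b',a')$, we say that it \emph{delivers} $a$ if $a'=a$, and that it delivers $b$ if $b'=b$.

\begin{lemma}\label{lem:left}
There is a block $L$ that delivers $a$ whenever $a$ is pure, and delivers $b$ whenever both inputs are pure.
\end{lemma}

\begin{proof}
We first define a block $Y_1$. A mirrored detector on $b$ gives $(a,b^\circ,d)$, and a weak crossover then gives $(b',a',d)$. The output is $(b',a'\vee d)$. If both inputs are pure, both are delivered. Moreover, $a=1$ is always delivered, since $b^\circ$ is pure or $d=1$. Negating $a$ before and after $Y_1$ gives a block $Y_0$ that exchanges two pure inputs and always delivers $a=0$. The block $L$ is
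\[
(a,b)\to(a,\,a\wedge b,\,b)\xrightarrow{Y_1}(g,a',b)\to(g,\,a',\,\neg a'\wedge b)\xrightarrow{Y_0}(g,h,a'')\to(g\vee h,\,a'').
\]
If $a=1$, then $a'=1$, so $Y_0$ receives the pure pair $(1,0)$ and $a''=1$. If $a=0$, then $Y_1$ receives the pure pair $(0,0)$, so $a'=0$ and $a''=0$. If $b$ is pure as well, then $g=a\wedge b$ and $h=\neg a\wedge b$, so $g\vee h=b$.
\end{proof}

\begin{lemma}[Crossover]\label{lem:cross}
There is a block that delivers each pure input, whatever the value of the other input.
\end{lemma}

\begin{proof}
Let $R$ be the mirror image of $L$. Split $a$ and apply a detector to the right copy. Split $b$ and apply a mirrored detector to the right copy. This gives a list $(a_1,d,a_2,b_1,b_2,e)$, where $d$ and $e$ are the two flags. Continue with
\begin{align*}
(a_1,d,a_2,b_1,b_2,e)&\xrightarrow{L}(a_1,d,b_1',a_2',b_2,e)\xrightarrow{R}(a_1,d,b_1',b_2',a_2'',e)\\
&\xrightarrow{\text{selector}}(a_1,b^*,a_2'',e)\xrightarrow{R}(b',a_1',a_2'',e)\xrightarrow{\text{mirrored selector}}(b',a').
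\end{align*}
The first selector chooses $b_1'$ for $d=0$ and $b_2'$ for $d=1$. The second chooses $a_2''$ for $e=0$ and $a_1'$ for $e=1$.

\emph{Case $b$ pure.} Then $b_1=b_2=b_2'=b$. If $a_2$ is pure, then also $b_1'=b$, and otherwise $d=1$. Either way $b^*=b$, so $b'=b$.

\emph{Case $a$ pure.} Then $a_1=a_2=a_2'=a$ and $d=0$. If $b_2$ is pure, then $a_2''=a$. If $b_1$ is pure, then $b^*=b_1'=b_1$ is pure, so $a_1'=a$. Hence $a'=a$ when $b_1$ and $b_2$ are both pure.

If $b_1=\bot$, then the right copy of $b$ is pure. So $b_2$ is pure and $e=0$, which gives $a'=a_2''=a$. If $b_2=\bot$, then $e=1$ and the right copy of $b$ is $\bot$. So $b_1$ is pure, which gives $a'=a_1'=a$.
\end{proof}

\begin{theorem}\label{thm:planar}
Finding a solution of a planar ordered circuit is \PPAD-hard.
\end{theorem}

\begin{proof}
In an instance of \PC, replace \gate{nor} by \OR{} followed by \NOT, and replace \gate{purify} by \SPL. Distribute each node to its readers by a tree of \SPL{} gates. Draw the circuit with polynomially many crossings of two wires each, and replace every crossing by the block of Lemma~\ref{lem:cross}.

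Given a solution, assign to each original node the value with which it leaves its gate. A pure value reaches all readers unchanged, so every constraint triggered by pure inputs holds. The only other constraint is that each \gate{purify} gate has a pure output, and \SPL{} ensures this.
\end{proof}

\section{Stable \texorpdfstring{$b$}{b}-matchings in network hypergraphs}\label{sec:uda}

We turn a planar ordered circuit into a UDA instance in which every university has capacity two and every program has quota one.

\paragraph{Wire students.}
Every student has a first choice, her \emph{home}. She may also be an \emph{input student} of one other university. Her second choice is then a program there to which nobody else applies. A student who is not at home is \emph{away}. A wire $z$ consists of two students $z^1,z^2$, and $d(z)$ counts those who are away. We decode $d(z)=0,1,2$ as $0,\bot,1$, respectively.

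\paragraph{The \OR{} gadget.}
For inputs $u,v$ and output $w$, take one university with master order
\[
u^1\succ u^2\succ v^1\succ v^2\succ w^1\succ w^2 .
\]
The first four are its input students, and $w^1,w^2$ have separate homes in it.

\paragraph{Toggles.}
A \emph{toggle} is a university with two input students $a^1,a^2$, three students $t,y^1,y^2$ whose homes lie in it, and master order
\[
t\succ a^1\succ a^2\succ y^1\succ y^2 .
\]
Students $t$ and $y^1$ have the same home, and this program ranks $y^1\succ t$. Student $y^2$ has a home of her own. A \emph{chain} of length $k$ consists of toggles $1,\dots,k$, where $y_i^1,y_i^2$ are the input students of toggle $i+1$.

\paragraph{The \NOT{} and \SPL{} gadgets.}
The \NOT{} gadget is a chain of length two. Its first toggle reads the input wire, and its output wire is $\{t_1,t_2\}$. The \SPL{} gadget is a \NOT{} gadget whose output is read by a chain of length four. In this second chain, $\{t_1,t_2\}$ is the high output and $\{t_3,t_4\}$ is the low output.

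\paragraph{Correctness.}
Consider any stable assignment.

\begin{lemma}\label{lem:toggle}
In a toggle, the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Exactly one of $t$ and $y^1$ is at home.
\item If $y^1$ is away, then so is $y^2$.
\item If $a^1,a^2$ are both at home, then so are $y^1,y^2$.
\item If $a^1,a^2$ are both away, then so are $y^1,y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The common home has one seat. Since $t$ is first in the master order, (S) allows her to be away only if $y^1$ takes this seat.

(b) Student $y^1$ is first at her home. If she is away, then by (S) the university is filled by two students above her.

(c) If $y^2$ were away, only the common home of $t$ and $y^1$ could be occupied, contrary to (S). Now apply (b).

(d) If $y^1$ were at home, the university would hold a student below $a^1$ and $a^2$. By (S) it would hold both of them too, exceeding its capacity. Now apply (b).
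\end{proof}

\begin{lemma}\label{lem:udagates}
The decoded values satisfy all gates.
\end{lemma}

\begin{proof}
By (S), the university of an \OR{} gadget holds the best two among $w^1$, $w^2$ and the input students who are away. Hence $d(w)=\min\{2,d(u)+d(v)\}$, as required.

Consider a chain that reads $u$. By Lemma~\ref{lem:toggle}, all $t_i$ are away if $d(u)=0$, and all are at home if $d(u)=2$. So \NOT{} negates and \SPL{} copies a pure input. Furthermore, if $t_i$ is at home, then $y_i^1,y_i^2$ are away by (a) and (b), so $t_{i+1}$ is at home by (d) and (a). In a chain of length four, therefore, $t_3,t_4$ are both at home or $t_1,t_2$ are both away. Thus the low output is $0$ or the high output is $1$.
\end{proof}

\begin{theorem}\label{thm:uda}
UDA is \PPAD-complete on planar instances in which every university has capacity two, every program has quota one and at most two applicants, and every student has at most two applications, to different universities.
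\end{theorem}

\begin{proof}
By Theorem~\ref{thm:planar} and Lemma~\ref{lem:udagates}, only planarity remains. Regard universities as vertices and students as edges, or as stubs if they apply only once. Draw a chain horizontally, with $y_i^1$ above $y_i^2$ and $t_i$ pointing upwards. Then $t_i$ and $y_i^1$ are consecutive around their toggle, and the two students of each wire are consecutive around the gadget. A gate has at most three wires, so this drawing or its mirror image fits into the plane circuit.

The incidence graph arises by subdividing edges and stubs and adding the programs. Each program is adjacent to one application, or to two applications that are consecutive around a university. Hence no crossing is created.
\end{proof}

\subsection{Consequences: network and subpath hypergraphs}

\begin{corollary}
\SHbM{} is \PPAD-complete on planar three-uniform network hypergraphs with capacities at most two.
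\end{corollary}

The translation in~\cite[Corollary~11]{Csa26} preserves capacities, so the bound for markets with couples obtained there also drops from nine to two. If we allow larger capacities, the underlying tree can be made a path.

\begin{theorem}\label{thm:path}
\SHbM{} is \PPAD-complete on subpath hypergraphs, even with capacities given in unary.
\end{theorem}

\begin{proof}
Take an instance of Theorem~\ref{thm:uda}, with universities $u_1,\dots,u_m$, students $s_1,\dots,s_n$ and capacity function $b$. Let $P_i$ list the programs of $u_i$. Add a vertex $z$ and use the order
\[
P_1,\ u_1,\ P_2,\ u_2,\ \dots,\ P_m,\ u_m,\ z,\ s_1,\ \dots,\ s_n .
\]
An application of $s$ to $p$ becomes the interval $[p,s]$. Every agent $v$ also receives $b(v)$ \emph{fillers}. The filler of a program runs from it to the last program of its university. The fillers of a university $u$ are $[u,u_m]$ and $[u,z]$, and the filler of a student $s$ is $[s_1,s]$. Let $G(v)$ consist of the fillers of $v$ and the applications that involve $v$ in the UDA instance.

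Define the \emph{parent} $\pi(v)$ of an agent as follows. The parent of $u_i$ and of the first program in $P_i$ is $u_{i-1}$. The parent of any other program is the preceding program, and the parent of $s_k$ is $s_{k+1}$. Terms that refer to a nonexistent parent are empty or zero.

The intervals through $u_i$ form $G(u_1)\cup\dots\cup G(u_i)$. Those through the $j$-th program of $u_i$ are the intervals through $u_{i-1}$ together with the sets $G(p)$ of the first $j$ programs of $u_i$. Those through $s_k$ form $G(s_k)\cup\dots\cup G(s_n)$. In each case the set $E'(v)$ of intervals through $v$ is a disjoint union
\[
E'(v)=E'(\pi(v))\sqcup G(v).
\]
Give $v$ capacity $b'(v)=b'(\pi(v))+b(v)$. It ranks $E'(\pi(v))$ first, then its applications in their original order, and its fillers last. The capacity of $z$ exceeds the number of intervals, so nothing is dominated there. Unspecified rankings are arbitrary.

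Let $M'$ be a stable $b'$-matching. It contains at most $b'(\pi(v))<b'(v)$ members of $E'(\pi(v))$, so a saturated $v$ holds a member of $G(v)$. Consequently, only members of $G(v)$ can be dominated at $v$. In particular, a filler can be dominated only at its owner.

Every agent is saturated, by induction along parents. Indeed, suppose that $\pi(v)$ is saturated or nonexistent and $v$ is not saturated. Then all $b(v)$ fillers of $v$ lie in $M'$, which saturates $v$, a contradiction. It follows that $|M'\cap G(v)|=b(v)$ for every agent.

The applications in $M'$ therefore form a feasible assignment $M$. Any other application $e$ is dominated in $M'$ at some $v$ with $e\in G(v)$. The $b(v)$ members of $M'\cap G(v)$ are all preferred to $e$, so none is a filler. Hence $M$ dominates $e$ at $v$, and $M$ is stable.
\end{proof}

\section{Stable matchings in co-network hypergraphs}\label{sec:conet}

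We first turn a planar ordered circuit into a digraph $D$, and then read off a hypergraph from its cliques. Given a kernel of $D$, write $v=1$ if $v$ belongs to it and $v=0$ otherwise. Then $v=1$ exactly when all out-neighbours of $v$ are $0$.

\subsection{Elements and rails}

The digraph consists of \emph{elements}, whose output vertices are called \emph{rails}. An element reads a rail $a$ of another element through a single arc into $a$, and each rail is read at most once. Three elements are immediate.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Element & Arcs ($i=1,2$) & Outputs\\
\midrule
copy & $n\to a,\quad y_i\to n$ & $y_1=y_2=a$\\
disjunction & $n\to a_i,\quad y\to n$ & $y=a_1\vee a_2$\\
conjunction & $n_i\to a_i,\quad y\to n_i$ & $y=a_1\wedge a_2$\\
\bottomrule
\end{tabular}
\end{center}

The element \SW1 has inputs $a_1,a_2$, outputs $y_1,y_2$ and, for $i=1,2$, the arcs
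\[
n_i\to a_i,\quad n_i\to y_i,\quad f_i\to n_i,\quad f_i\to y_i,\quad y_i\to c,\quad y_i\to e_i,\quad c\to e_i .
\]
In its \emph{long} version (Figure~\ref{fig:swap}) we add the paths $e_i\to g_i\to f_i$. In its \emph{short} version we identify $e_i$ with $f_i$ instead.

For \SW0, take vertices $m_i$ with arcs $m_i\to a_i$, a copy of \SW1 with inputs $m_i$ and outputs $y_i'$, and output vertices $y_i$ with arcs $y_i\to y_i'$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,xscale=1.25,every node/.style={inner sep=2pt,font=\small}]
\node (c) at (0,0) {$c$};
\foreach \k/\s in {1/-1,2/1}{
 \node (e\k) at (\s*1,0) {$e_\k$}; \node (g\k) at (\s*2,0) {$g_\k$};
 \node (f\k) at (\s*3,0) {$f_\k$}; \node (n\k) at (\s*4,0) {$n_\k$};
 \node (y\k) at (\s*2,1.3) {$y_\k$}; \node (a\k) at (\s*4,-1) {$a_\k$};
 \draw[->] (n\k)--(a\k); \draw[->] (n\k)--(y\k); \draw[->] (f\k)--(n\k);
 \draw[->] (f\k)--(y\k); \draw[->] (y\k)--(c); \draw[->] (y\k)--(e\k);
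 \draw[->] (c)--(e\k); \draw[->] (e\k)--(g\k); \draw[->] (g\k)--(f\k);}
\end{tikzpicture}
\caption{The long version of \SW1. Inputs lie below and outputs above, and all four triangles are faces.}
\label{fig:swap}
\end{figure}

\begin{lemma}\label{lem:swap}
For $j\in\{0,1\}$, the outputs of \SW{j} are never both $j$. Unless both inputs are $j$, we have $(y_1,y_2)=(a_2,a_1)$.
\end{lemma}

\begin{proof}
In either version of \SW1 we have $n_i=\neg a_i\wedge\neg y_i$, and hence $e_i=f_i=\neg n_i\wedge\neg y_i=a_i\wedge\neg y_i$. From $c=\neg e_1\wedge\neg e_2$ we obtain
\[
y_1=\neg e_1\wedge e_2,\qquad y_2=e_1\wedge\neg e_2 .
\]
So the outputs are not both $1$. Input $(0,0)$ gives $e_1=e_2=0$ and output $(0,0)$. Input $(1,0)$ gives in turn $e_2=0$, $y_1=0$, $e_1=1$ and $y_2=1$. Input $(0,1)$ is symmetric. Finally, \SW0 is \SW1 with inputs and outputs negated.
\end{proof}

\subsection{The reduction}

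A wire becomes two parallel rails, listed from left to right in the direction of the wire. We decode $(1,0)$ as $1$, $(0,1)$ as $0$, and the other pairs as $\bot$. Elements are applied only to consecutive rails.
\begin{itemize}[leftmargin=*]
\item The \NOT{} gadget is one \SW1.
\item The \OR{} gadget applies \SW1 to its second input pair and replaces the two middle rails by their conjunction. It then applies \SW1 to the last two of the three rails, and replaces the first two by their disjunction.
\item The \SPL{} gadget applies \SW1 twice, copies both rails, and applies \SW0 to the middle two of the four rails. The left pair is the low output and the right pair is the high output. If the drawing of the circuit needs the high output on the left, we add \NOT{} gadgets to the input and to both outputs.
\end{itemize}

\begin{lemma}\label{lem:rails}
Every kernel of $D$ decodes to a solution of the circuit.
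\end{lemma}

\begin{proof}
For \NOT, use Lemma~\ref{lem:swap}. For \OR, let the inputs be $(p,q)$ and $(p',q')$. If both swaps exchange their inputs, the successive lists are
\[
(p,q,q',p'),\quad (p,\,q\wedge q',\,p'),\quad (p,\,p',\,q\wedge q'),\quad (p\vee p',\,q\wedge q').
\]
This happens whenever the second input is pure, since then neither swap receives $(1,1)$. That settles the cases in which both inputs are $0$ or the second is $1$. If the first input is $1$, then $p=1$ and the conjunction is $0$. The second swap then exchanges its inputs, and the output is $(1,0)$.

For \SPL, let $(p,q)$ be the pair after the first two swaps. It is not $(1,1)$, and it equals the input if the input is pure. If $(p,q)$ is pure, then \SW0 turns $(p,p,q,q)$ into $(p,q,p,q)$, and the gate is satisfied. Otherwise the result is $(0,\alpha,\beta,0)$ with $\alpha=1$ or $\beta=1$. So the low output is $0$ or the high output is $1$.
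\end{proof}

\subsection{Planarity and the tree representation}

Use the same version of \SW1 throughout, and let $G$ be the underlying graph of $D$. Leave the vertices $e_i,f_i,g_i$ unsigned. Give all rails the sign $+$, and give the vertices $n,n_i,m_i,c$ the sign $-$. The exception is the copy of \SW1 inside a \SW0, where signs are reversed: its $y_i'$ are negative, and its $n_i$ and $c$ are positive.

Adjacent signed vertices have opposite signs, so every triangle contains an unsigned vertex. Hence the only triangles are the following ones in each copy of \SW1, shown with compatible orders:
\[
e_i\succ c\succ y_i,\qquad y_i\succ n_i\succ f_i .
\]
The other maximal cliques are one-way edges. In particular, $D$ is clique-acyclic.

Let $\mathcal H$ have the maximal cliques of $G$ as vertices, with their compatible orders as preferences. Each $v\in V(G)$ gives the hyperedge formed by the maximal cliques containing $v$. There is an arc $v\to w$ exactly when some maximal clique ranks $w$ above $v$. Thus the stable matchings of $\mathcal H$ are the kernels of $D$.

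\begin{lemma}\label{lem:struct}
The graph $G$ is planar and perfect, and $\mathcal H$ is a planar co-network hypergraph.
\end{lemma}

\begin{proof}
Each element has a plane drawing with its inputs below and its outputs above, in the stated order, in which all triangles are faces. For the short \SW1, contract the paths $e_ig_if_i$ in Figure~\ref{fig:swap}. These drawings combine along the plane circuit to a drawing of $G$. Placing a node inside each triangle and on each edge that lies in no triangle gives a plane drawing of the incidence graph of $\mathcal H$.

Next we build an oriented tree with root $r$ whose arcs are the vertices of $G$. For each signed $v$ take a new node $z_v$. Let $v$ be the arc $(r,z_v)$ if it is positive, and the arc $(z_v,r)$ if it is negative. In a copy of \SW1 with positive outputs, let $e_i$ and $f_i$ be arcs from $z_{y_i}$ to new leaves, and let $g_i$ be an arc from a new leaf to $z_{y_i}$. In the short version, $e_i=f_i$ is a single arc. In a copy with negative outputs, reverse these arcs.

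Two adjacent signed vertices form a directed path through $r$. The remaining maximal cliques are $(c,y_i,e_i)$, $(n_i,y_i,f_i)$ and, in the long version, $(g_i,e_i)$ and $(g_i,f_i)$. Each is a directed path in this order or in the reverse order. So $\mathcal H$ is a co-network hypergraph. The clique matrix of $G$ is therefore totally unimodular, its clique inequalities define an integral polytope, and $G$ is perfect.
\end{proof}

\begin{theorem}\label{thm:conet}
SHM is \PPAD-complete on planar linear co-network hypergraphs with hyperedge sizes and vertex degrees at most three.
\end{theorem}

\begin{proof}
Use the long version. Maximal cliques have at most three vertices and share no edge, and each vertex of $G$ lies in at most three of them. Now apply Theorem~\ref{thm:planar} and Lemmas~\ref{lem:rails} and~\ref{lem:struct}.
\end{proof}

\section{Kernels in perfect graphs}\label{sec:kernel}

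\subsection{Membership in PPAD}

Aharoni and Holzman~\cite{AH98} obtain a kernel by rounding a fractional one. They apply Scarf's lemma with one row per maximal clique, and there may be exponentially many. We keep their rounding idea and replace Scarf's lemma by a fixed-point problem with one coordinate per vertex.

\begin{theorem}\label{thm:member}
Finding a kernel in a clique-acyclic superorientation of a perfect graph is in \PPAD.
\end{theorem}

\begin{proof}
Let the graph have $n$ vertices. For $x\in[0,1]^n$, let $\omega_v(x)$ be the maximum of $x(Q)$ over the possibly empty cliques $Q\subseteq N^+(v)$, and put
\[
F_v(x)=\max\{0,\,1-\omega_v(x)\}.
\]
The map $F:[0,1]^n\to[0,1]^n$ is computable in polynomial time and $n$-Lipschitz in the maximum norm. For such maps, finding a rational $x$ with $\|F(x)-x\|_\infty\le\varepsilon$ is in \PPAD~\cite{EY10}. Take $\varepsilon=1/(2n^2)$.

For each $v$, let $Q_v$ consist of $v$ and a clique attaining $\omega_v(x)$. Then $Q_v$ is a clique with $x(Q_v)\ge1-\varepsilon$.

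We claim that $x(Q)\le1+n\varepsilon$ for every clique $Q$. Let $Q'=\{v\in Q:x_v>\varepsilon\}$, which we may assume to be nonempty. The last vertex $v$ in a compatible order of $Q'$ satisfies $Q'\setminus\{v\}\subseteq N^+(v)$. Since $F_v(x)>0$, we have $x(Q')\le x_v+\omega_v(x)\le1+\varepsilon$. The other vertices contribute at most $(n-1)\varepsilon$, which proves the claim.

By perfectness, $x/(1+n\varepsilon)$ is a convex combination of independent sets. Compute an independent set $K$ that maximizes the linear function $\sum_v|K\cap Q_v|$. Its value is at least $n(1-\varepsilon)/(1+n\varepsilon)>n-1$, and each summand is $0$ or $1$. So $K$ meets every $Q_v$, which means that $K$ is a kernel.
\end{proof}

\begin{corollary}\label{cor:kernel}
Finding a kernel in a clique-acyclic superorientation of a perfect graph is \PPAD-complete. It remains so on planar graphs with no $K_4$, no induced $K_{1,4}$, and maximum degree four. The same holds for orientations, with maximum degree five.
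\end{corollary}

\begin{proof}
Use Theorems~\ref{thm:planar} and~\ref{thm:member} and Lemmas~\ref{lem:rails} and~\ref{lem:struct}. Every vertex of $G$ lies in at most three maximal cliques, which excludes an induced $K_{1,4}$. The outputs of a copy of \SW1 have degree at most four in the short version, and at most five in the long version, which is an orientation. All other degrees are at most four.
\end{proof}

\subsection{Maximum degree three}

\begin{theorem}\label{thm:cubic}
A kernel in a clique-acyclic superorientation $D$ of a perfect graph of maximum degree three can be found in polynomial time.
\end{theorem}

\begin{proof}
We apply the first applicable rule below. Each recursive step passes to a smaller instance of the same problem, or to two vertex-disjoint ones, so the running time is polynomial. Instances with at most four vertices are solved directly.

\emph{Strong components.} If $D$ is not strongly connected, find a kernel $K$ of a strong component that no arc leaves. Delete this component and the vertices absorbed by $K$, and add a kernel of the rest to $K$. From now on $D$ is strongly connected, so the degree bound excludes $K_4$.

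\emph{Two-way edges.} If a two-way edge lies in at most one triangle, keep only the arc that follows a compatible order of its maximal clique. A kernel of the result is a kernel of $D$.

\emph{Diamonds.} Suppose that $che$ and $dhe$ are two triangles. Then $c,d$ are nonadjacent, $h,e$ have no further neighbours, and all edges at $c$ and $d$ are one-way. By strong connectivity and symmetry, the arcs between the diamond and the rest are $c'\to c$ and $d\to d'$. As $c$ has an out-neighbour in $\{h,e\}$, a kernel $L$ of the triangle $che$ is $\{h\}$ or $\{e\}$. Let $L'$ be a kernel of the diamond.

If $c\notin L'$, find a kernel $K$ of $D$ without the diamond. Add $L$ if $d'\in K$, and add $L'$ otherwise. If $c\in L'$, then $L'=\{c,d\}$. Delete $e$, orient the remaining two edges as $c\to h\to d$, and find a kernel. If it contains $d$, then it contains $c$ and is a kernel of $D$. Otherwise it contains $h$ and $d'$, and we replace $\{h\}$ by $L$.

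\emph{Triangles.} Now $D$ is an orientation and its triangles are vertex-disjoint. Write each as $t_3\to t_2\to t_1$ with $t_3\to t_1$. If $t_1$ is the only out-neighbour of $t_2$, then each kernel of $D-t_3$ contains $t_1$ or $t_2$. It is thus a kernel of $D$, so we delete $t_3$.

\emph{The remaining case.} In every triangle, $t_1$ and $t_2$ both have an out-neighbour outside it. Delete all arcs $t_2\to t_1$. Then $t_3$ is the only in-neighbour of $t_1$ and of $t_2$, so no directed cycle contains both. The vertex set of a directed cycle thus induces a triangle-free perfect subgraph of the original graph, which is bipartite. Hence all directed cycles are even, and Richardson's algorithm~\cite{Ric46} finds a kernel in polynomial time. Whenever it contains both $t_1$ and $t_2$, remove $t_2$. Since $t_1$ absorbs $t_2$ and its only in-neighbour $t_3$, we obtain a kernel of $D$.
\end{proof}

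\subsection{Claw-free graphs}

We use the decomposition of~\cite{PIM20}. By their Proposition~1, which covers superorientations, it is enough to treat a hereditary class containing all claw-free perfect graphs without a clique cutset. By~\cite{CS88,MR99}, as stated in~\cite[Section~3]{PIM20}, such a class is formed by the graphs of independence number at most nine together with the \emph{augmentations} of line graphs of bipartite multigraphs. The former are solved by enumeration.

A connected augmentation $G$ with independence number above nine has the following description, computable in polynomial time~\cite{MR99}. The vertices of $G$ are the edges of a bipartite multigraph $B$. Some pairwise nonadjacent vertices of $B$, with exactly two neighbours each, are \emph{special}, and the others are \emph{ordinary}. Edges with a common ordinary end are adjacent in $G$, and disjoint edges are not. Edges that share only a special end may or may not be adjacent.

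We replace each special vertex by ordinary ones, through a procedure similar to the cumulative offer process for matching with contracts~\cite{HK10}.

\begin{theorem}\label{thm:claw}
A kernel in a clique-acyclic superorientation of a claw-free perfect graph can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $G$ and $B$ be as above. Each ordinary vertex ranks its edges by a compatible order.

\emph{Replacing a special vertex.} Let $w$ be special, with neighbours $u,u'$. Let $X=\{x_1\succ_u\dots\succ_u x_k\}$ and $Y=\{y_1\succ_{u'}\dots\succ_{u'}y_l\}$ be its edges to $u$ and to $u'$. Choose a kernel $K_{ij}$ of the subdigraph induced by $x_1,\dots,x_i,y_1,\dots,y_j$. It exists by~\cite{BG96} and has at most two elements, so it can be found by enumeration.

Start at position $(i,j)=(1,1)$. If $K_{ij}\subseteq X$, \emph{reject} $y_j$ and move to $(i,j+1)$. If $K_{ij}\subseteq Y$, reject $x_i$ and move to $(i+1,j)$. Stop at the first position $(I,J)$ where an index is out of range or $|K_{IJ}|=2$. Delete all $x_i$ with $i>I$ and all $y_j$ with $j>J$.

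If $x_I$ and $y_J$ both exist, \emph{detach} the one reached in the last move, replacing its end $w$ by a new leaf. If $(I,J)=(1,1)$, detach both. At most one unrejected edge remains at $w$, and $w$ ranks it first. Below it, $w$ ranks the rejected edges, preferring those rejected later.

Do this for all special vertices, and compute a stable matching $M$ of the resulting bipartite multigraph~\cite{GS62}. Write $M(v)$ for the edge of $M$ at $v$.

\emph{Repairing $M$ at $w$.} Call an edge of $X\cup Y$ \emph{active} if its end in $\{u,u'\}$ is unmatched or strictly prefers it to its edge of $M$. The edges $x_I,y_J$, where they exist, are first choices of their other ends. By stability they are not active, and hence neither are the deleted edges. So every active edge is a rejected edge, and it is dominated at $w$.

We find an independent set $K_w\subseteq X\cup Y$ that contains or absorbs every active edge. It will cover the same vertices among $u,u'$ as $M\cap(X\cup Y)$, with edges that they like at least as much.
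\begin{itemize}[nosep]
\item If $M$ misses $X\cup Y$, no edge is active. Put $K_w=\emptyset$.
\item Suppose that $M\cap(X\cup Y)$ is a single edge, say $x_i$. If no edge of $Y$ is active, put $K_w=\{x_1\}$. Otherwise let $y_j$ be the last active edge of $Y$. Then $M(w)=x_i\succ_w y_j$, so $y_j$ was rejected at a position $(i',j)$ with $i'\le i$. Put $K_w=K_{i'j}$. This is a single edge among $x_1,\dots,x_{i'}$. It absorbs the others and $y_1,\dots,y_j$ by definition, and it absorbs the rest of $X$ by compatibility.
\item If $M$ meets both $X$ and $Y$, one of its two edges is detached. We claim that they are $x_I$ and $y_J$. This is clear for $(I,J)=(1,1)$. Otherwise, say that $y_J\in M$ is detached. Then $y_{J-1}$ is active and was rejected last, so $M(w)=x_I$. Put $K_w=K_{IJ}$.
\end{itemize}

\emph{The kernel.} Let $K$ arise from $M$ by substituting $K_w$ for $M\cap(X\cup Y)$ at every special vertex. Each ordinary vertex meets at most one edge of $K$, so $K$ is independent in $G$. Active edges outside $K$ are absorbed by the sets $K_w$. Every other edge $e\notin K$ has an ordinary end $v$ with $M(v)\succeq_v e$. The edge of $K$ at $v$ is at least as good as $M(v)$, so it absorbs $e$.
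\end{proof}

\section{Conclusion}\label{sec:concl}

We located the hardness threshold at capacity two for UDA and for network hypergraphs. For kernels in superorientations of perfect graphs, it lies at maximum degree four, and between claw-free and $K_{1,4}$-free graphs. In each case the hard instances are planar. Co-network hypergraphs are hard without capacities, and subpath hypergraphs are hard with them.

Two cases are not settled here. For orientations of perfect graphs, maximum degree three is polynomial and five is \PPAD-complete, which leaves degree four. For subpath hypergraphs, the capacities in Theorem~\ref{thm:path} grow with the instance, and we do not know the complexity when they are bounded by a constant larger than one.

\end{document}
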